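\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FSE}{\textsc{Find-Support-Elem}}
\newcommand{\FD}{\textsc{Find-Difference}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\wt}{\widetilde}

\title{Pseudo-deterministic Streaming in Several Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm is pseudo-deterministic if each stream has a canonical answer that the algorithm returns with high probability. Goldwasser, Grossman, Mohanty and Woodruff proved that such an algorithm needs nearly linear memory to find a nonzero entry of an $n$-dimensional turnstile vector in one pass. Their argument does not apply to two passes, and they asked what happens when more passes are allowed.

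We extend their theorem to every number of passes. With $p$ passes, the memory must be $\Omega(p^{-2}(n/\log n)^{1/(2p-1)})$, even if a quarter of the entries are nonzero. It follows that $\Theta(\log n/\log\log n)$ passes are necessary and sufficient for polylogarithmic memory. If the canonical answer depends only on the final vector, as it does for adaptive linear sketches, we raise the exponent to the optimal $1/p$. Both bounds come from a round--communication trade-off, tight up to logarithmic factors, for pseudo-deterministically finding a position where two strings differ. We also show that constant-pass algorithms with $n^{o(1)}$ memory have output entropy $\Omega(\log n)$ on some stream.
\end{abstract}

\section{Introduction}

Suppose that a vector $z\in\mathbb Z^n$ is built by a stream of increments and decrements, and we want the index of a nonzero entry. This problem is called \FSE. An $\ell_0$ sampler solves it with polylogarithmic memory \cite{JST11}, but if Alice and Bob each run a sampler on the same stream, they will usually get different indices. An algorithm on which they agree with high probability is called \emph{pseudo-deterministic} \cite{GG11}. The first theorem of Goldwasser, Grossman, Mohanty and Woodruff \cite{GGMW20} says that in one pass, agreement costs $\wt\Omega(n)$ bits.

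A second pass changes the picture. Alice and Bob can fingerprint $\sqrt n$ intervals of coordinates, locate the first nonzero interval, and read it in the next pass. Both then hold the first nonzero entry. But an algorithm need not aim for the first entry. It might hash the stream to choose an order on the coordinates, and try further orders when that one fails. No known lower bound prevented such a scheme from working in two passes and polylogarithmic memory. This leaves the following question.

\begin{center}
\emph{How many passes does a low-memory algorithm need to make its answer reproducible?}
\end{center}

\subsection{Our Contributions}

We answer this question up to a constant factor. To our knowledge, these are the first polynomial lower bounds for pseudo-deterministic \FSE\ in more than one pass.

\subsubsection{Lower Bounds}

\paragraph{\FSE:} Our main theorem contains the one-pass theorem of \cite{GGMW20} as the case $p=1$.

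\begin{theorem}\label{thm:main}
Every $p$-pass pseudo-deterministic algorithm for \FSE\ uses
\[
\Omega\big(p^{-2}\,(n/\log n)^{1/(2p-1)}\big)
\]
bits of memory. This holds even for streams of at most $2n$ updates whose final vector lies in $\{-1,0,1\}^n$ and has at least $n/4$ nonzero entries.
\end{theorem}

Call a pseudo-deterministic algorithm \emph{vector-determined} if streams with the same final vector have the same canonical output. Its memory contents may still depend on the stream in any way. A pseudo-deterministic algorithm that keeps a linear sketch in each pass, chosen using the earlier sketches, is one example. For this class we obtain the optimal exponent.

\begin{theorem}\label{thm:vector}
Every $p$-pass vector-determined algorithm for \FSE\ that handles streams of length $O(pn^4)$ uses $\Omega\big(p^{-3}(n/\log n)^{1/p}\big)$ bits of memory.
\end{theorem}

The lower bound also survives when the algorithm is allowed several likely answers.

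\begin{theorem}\label{thm:entropy}
Suppose a $p$-pass algorithm with $s$ bits of memory solves \FSE\ with error at most $1/n^2$. Then on some stream its output has entropy at least
\[
\frac12\log\frac{(n/\log n)^{1/(2p-1)}}{p^2s}-O(1).
\]
\end{theorem}

\paragraph{\FD:} All three theorems rest on a communication problem, also known as the universal relation. Alice and Bob hold distinct strings $x,y\in\{0,1\}^n$ and must find an $i$ with $x_i\ne y_i$.

\begin{theorem}\label{thm:comm}
A pseudo-deterministic protocol for \FD\ with $r$ messages must send a message of $\Omega\big(r^{-2}(n/\log n)^{1/r}\big)$ bits, even with public coins.
\end{theorem}

\paragraph{Techniques}
The protocol chooses which function to compute, so we build the hard distribution from the protocol. We draw a hidden string $u$ and reveal a long sequence of facts about it. At a random time we stop, and give Alice and Bob independent samples from the posterior distribution of $u$. Their inputs now agree on an initial stretch of the facts, and neither player knows its length. As in the Greater-Than problem, $\ell$ messages of $s$ bits learn almost nothing about the next fact if there are many more than $s^\ell$ facts.

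We use two kinds of facts. A \emph{certification} reveals whole transcripts of runs in which $u$ plays against a random partner. A \emph{probe} reveals only the answer of such a run and two bits of $u$. We use certifications against the first $r-1$ messages and probes against the last. Together they show that the transcript of one run is almost independent of the answer of a second run on the same input. Pseudo-determinism enters at this point: the answers agree, so the first transcript must pin down the bit that the second run points to. Certifications alone would lose one in the denominator of the exponent, because each consumes about $rs$ bits of the entropy of $u$. A probe consumes only $O(\log n)$.

The usual simulation turns $p$ passes into $2p-1$ messages, which gives Theorem~\ref{thm:main}. For Theorem~\ref{thm:vector} we give a simulation with only $p$ messages. It spreads $x-y$ over many random segments of the stream, and lets the players take turns simulating all segments but one.

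\subsubsection{Upper Bounds}

The standard search by fingerprints uses $O(n^{1/p}\log n)$ bits in $p$ passes, and is vector-determined (Theorem~\ref{thm:upper}). Thus Theorems~\ref{thm:vector} and~\ref{thm:comm} are tight up to polylogarithmic factors. With Theorem~\ref{thm:main}, it also settles the number of passes.

\begin{corollary}\label{cor:passes}
To solve \FSE\ pseudo-deterministically with polylogarithmic memory, $\Theta(\log n/\log\log n)$ passes are necessary and sufficient.
\end{corollary}

\subsection{Related work}

The closest work is \cite{GGMW20}, which poses the multi-pass question. Later one-pass lower bounds concern approximate counting \cite{BKKS23,GGS23}, missing items \cite{CS24} and frequency moments \cite{CCPV26}. Pseudo-deterministic communication lower bounds with no limit on rounds appear in \cite{GHR26,Wat26}, building on \cite{Gav25}. As reported in \cite{CCPV26}, Dahiya et al.\ have recently proved an $\Omega(n^{2/3})$ bound of this kind for Gap Hamming. Such bounds cannot hold for \FD, which is easy given $\log n$ rounds.

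Round trade-offs were known when the answer is prescribed or the algorithm is deterministic. The method of Guha and McGregor \cite{GM08} gives the exponent $1/p$ for finding the \emph{first} nonzero entry. Tarui \cite{Tar07} obtained the exponent $1/(2p-1)$ for deterministically finding a duplicate in a stream of length $n+1$. Deterministic support finding by adaptive linear queries is studied in \cite{ACK21,CS21}.

Several of our tools are borrowed. Lemma~\ref{lem:cut} is a total variation form of the cut-and-paste property \cite{BJKS04}. Lemma~\ref{lem:elim} is the round elimination argument of \cite{MNSW98,SV08}, stated for dependent sequences. Probes descend from the find-and-remove argument of \cite{GGMW20}, and conditioning on a run of the protocol is also central to \cite{Gav25,GHR26}. Lemma~\ref{lem:sim} is in the spirit of the reductions from streaming to sketching \cite{LNW14,AHLW16,HLY19}. It gives up one group of players per pass, as in \cite{GM08}, and uses rejection sampling, as in \cite{HJMR10}.

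\subsection{Open Problems}

\paragraph{The exact exponent:} When the canonical output may depend on the whole stream, we do not close the gap between $1/(2p-1)$ and $1/p$. Is $1/p$ correct there too?

\paragraph{Nonnegative vectors:} Our hard vectors have negative entries. Do similar bounds hold in the strict turnstile model, or for finding duplicates?

\subsection{Table of complexities}

In the table, $p$ and $r$ are constants. The randomized bounds follow from \cite{JST11} and the deterministic lower bounds from \cite{TZ97}. The last three pseudo-deterministic lower bounds are new.

\begin{center}\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Problem}&\textbf{Randomized}&\textbf{Deterministic}&\textbf{Pseudo-deterministic}\\\hline
\FSE, one pass&$\wt O(1)$&$\wt\Theta(n)$&$\wt\Theta(n)$ \cite{GGMW20}\\\hline
\FSE, $p$ passes&$\wt O(1)$&$\wt\Theta(n)$&$\wt\Omega(n^{1/(2p-1)})$, $\wt O(n^{1/p})$\\\hline
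\quad vector-determined&--&$\wt\Theta(n)$&$\wt\Theta(n^{1/p})$\\\hline
\FD, $r$ messages&$\wt O(1)$&$\Theta(n)$&$\wt\Theta(n^{1/r})$\\\hline
\end{tabular}
\end{center}

\section{Preliminaries}

Logarithms are in base two, $n$ is sufficiently large, and all probability spaces are finite. Streams consist of polynomially many updates $z_i\leftarrow z_i\pm1$, starting from $z=0$ and ending with $z\neq0$. A $p$-pass algorithm reads the same stream $p$ times. Our lower bounds do not charge it for storing random bits.

\begin{definition}[Pseudo-deterministic]
An algorithm or protocol is \emph{pseudo-deterministic} if every valid input has a correct output, called \emph{canonical}, that is returned with probability at least $2/3$.
\end{definition}

Taking the majority of $O(1)$ parallel copies reduces the error to any positive constant, without adding passes or messages.

We write $\|P-Q\|=\sum_\omega(P(\omega)-Q(\omega))_+$ for total variation distance, and put
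\[
\dep(U;V)=\|\law(U,V)-\law(U)\otimes\law(V)\|=\E_V\|\law(U\mid V)-\law(U)\|.
\]
This quantity is symmetric and does not increase when a function is applied to $U$ or $V$. It changes by at most $3\varepsilon$ when the joint law moves by $\varepsilon$. If it is computed conditionally on $W$, the inequalities of Pinsker and Jensen give
\begin{equation}\label{eq:pinsker}
\E_W\dep(U;V\mid W)\le\sqrt{I(U;V\mid W)}.
\end{equation}

\begin{definition}[Protocol]
An \emph{$(r,s)$-protocol} has $r$ alternating messages of $s\ge1$ bits each. Either player may start, and both public and private coins are allowed. The \emph{transcript} consists of the public coins and the messages. The receiver of the last message produces the output.
\end{definition}

The probability of a transcript $\tau$ on input $(x,y)$ factors as $a_\tau(x)b_\tau(y)$, with both factors nonnegative. For a protocol $P$, let $P(\alpha,\beta)$ be the law of its transcript on independent inputs $x\sim\alpha$ and $y\sim\beta$. The effect of moving one player from $\alpha$ to $\sigma$ is measured by
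\[
\Delta_P(\alpha,\sigma)=\|P(\sigma,\alpha)-P(\alpha,\alpha)\|+\|P(\alpha,\sigma)-P(\alpha,\alpha)\|.
\]

\begin{lemma}[Cut and paste]\label{lem:cut}
Let $a,a_0,b,b_0$ be nonnegative functions on a finite set, such that the pointwise products $ab$, $ab_0$, $a_0b$ and $a_0b_0$ are probability distributions. Then
\[
\|ab-ab_0\|\le\|a_0b-a_0b_0\|+\|ab_0-a_0b_0\|.
\]
In particular, $\|P(\sigma,\sigma)-P(\sigma,\alpha)\|\le\Delta_P(\alpha,\sigma)$.
\end{lemma}

\begin{proof}
Sum the pointwise inequality $a(b_0-b)_+\le a_0(b_0-b)_++(a-a_0)_+b_0$. For the last statement, let $a,b$ be the averages of $a_\tau,b_\tau$ under $\sigma$, and let $a_0,b_0$ be their averages under $\alpha$.
\end{proof}

\begin{lemma}[Round elimination]\label{lem:elim}
Let $u,Z_1,\dots,Z_L$ be jointly distributed, and let $\alpha_j$ be the law of $u$ given $Z_{\le j}$. Let $k$ be a positive integer with $k^\ell$ dividing $L$. For every $(\ell,s)$-protocol $P$ whose two inputs are values of $u$,
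\[
\frac1L\sum_{j=0}^{L-1}\E\,\Delta_P(\alpha_j,\alpha_{j+1})\le4\ell\sqrt{s/k}.
\]
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ the transcript is independent of the inputs, so the left side is zero.

For $\ell\ge1$, put $m=L/k$ and $W_t=Z_{\le tm}$. Let $M$ consist of the public coins and the first message, when the first speaker has input $u$ and fresh coins. Define
\[
e(W_{t+1})=\|\law(M\mid W_{t+1})-\law(M\mid W_t)\|.
\]
The coins are independent of $W_k$, so $\sum_{t<k}I(M;W_{t+1}\mid W_t)=I(M;W_k)\le s$. By \eqref{eq:pinsker}, the average of $\E\,e(W_{t+1})$ over $t<k$ is at most $\sqrt{s/k}$.

Fix $t$ and a value of $W_t$. We define an $(\ell-1,s)$-protocol $P'$ whose inputs are values of $W_{t+1}$. Its public coin is a sample $M$ from $\law(M\mid W_t)$. The first speaker of $P$, holding $w$, samples her input and private coins for $P$ conditionally on $W_{t+1}=w$ and on $M$. (If this event is impossible, she chooses arbitrarily.) The other player, holding $w'$, samples his input from $\law(u\mid W_{t+1}=w')$. They then continue $P$ from its second message.

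Compare this with running $P$ on independent samples of $u$ given $w$ and given $w'$. Only the law of $M$ has changed, so the two transcripts are within distance $e(w)$.

For $tm\le j\le(t+1)m$, let $\alpha'_j$ be the law of $W_{t+1}$ given $Z_{\le j}$. Then $\alpha_j$ is the $\alpha'_j$-mixture of the laws of $u$ given $W_{t+1}$. Now let $tm\le j<(t+1)m$. Each of the four transcript laws in $\Delta_P(\alpha_j,\alpha_{j+1})$ is, in expectation, within $\E[e(W_{t+1})\mid W_t]$ of its counterpart for $P'$. Hence
\[
\E[\Delta_P(\alpha_j,\alpha_{j+1})\mid W_t]\le\E[\Delta_{P'}(\alpha'_j,\alpha'_{j+1})\mid W_t]+4\,\E[e(W_{t+1})\mid W_t].
\]
Apply the induction hypothesis to $P'$ and these $m$ steps, with $W_{t+1}$ in the role of $u$. Averaging over $t$ and $W_t$ completes the proof.
\end{proof}

\section{\FD: Pseudo-deterministic lower bounds}

We prove a stronger form of Theorem~\ref{thm:comm}, which requires only that two runs agree with some probability $\kappa>0$.

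\begin{theorem}\label{thm:general}
Let $\C\subseteq\{0,1\}^n$ have size at least $2^{n/10}$. Suppose an $(r,s)$-protocol with outputs in $[n]\cup\{\bot\}$ satisfies the following for all distinct $x,y\in\C$.
\begin{enumerate}
\item[(a)] With probability at least $\kappa$, two independent runs return the same index $i$, and $x_i\ne y_i$.
\item[(b)] With probability at most $10^{-5}\kappa$, a run returns an index $i$ with $x_i=y_i$.
\end{enumerate}
Then $s=\Omega\big(\kappa^2r^{-2}(n/\log n)^{1/r}\big)$, with an absolute implied constant.
\end{theorem}

\paragraph{Proof Overview:} We first build the hard distribution. Claim~\ref{cl:distinct} checks that the players usually have different inputs. Claim~\ref{cl:probe} shows that their transcript is nearly independent of the next probe. Claim~\ref{cl:second} replaces the answer of that probe by the answer of a second run on their own input. Finally, Claim~\ref{cl:exposed} shows that a correct protocol cannot have this independence.

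\begin{proof}[Proof of Theorem~\ref{thm:general}]
Make all coins public, and name the players so that Alice sends the last message. Append two random parities of $x$ to that message, and let Bob output $\bot$ if they match those of $y$. Now (b) also holds when $x=y$, and (a) holds with probability at least $(3/4)^2\kappa\ge\kappa/2$. The message length has at most tripled, and we continue to call it $s$. Set
\[
\gamma=10^{-3},\qquad k=\Big\lfloor\Big(\frac{n}{800\log n}\Big)^{1/r}\Big\rfloor,\qquad\theta=r\sqrt{s/k}.
\]
Since $k\ge(n/\log n)^{1/r}/1600$, it suffices to prove $\theta=\Omega(\kappa)$. We may assume $rs\le k$, as otherwise $\theta\ge1$.

\paragraph{The hard distribution.}
Draw $u$ uniformly from $\C$. We reveal information about $u$ through three operations. In each, $\sigma$ denotes the law of $u$ given everything revealed so far. All samples and runs use fresh randomness, and the partners $x',y'$ are not revealed.

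\begin{itemize}
\item \emph{Clean.} While some coordinate $i$ has $0<\min_c\Pr_\sigma[u_i=c]<\gamma$, reveal $u_i$ for the least such $i$ and update $\sigma$. Afterwards every coordinate is either constant or \emph{balanced}, meaning that both values have probability at least $\gamma$.

\item \emph{Probe.} Draw $y'\sim\sigma$ and run the protocol on $(u,y')$. If the output is $i$, reveal $(i,u_i)$, and if it is $\bot$, reveal $\bot$. Also reveal $u_{i^*}$. Here $i^*$ is the least index maximizing $\dep(\Pi;x_{i^*})$, where $\Pi$ is the transcript on independent $x,y\sim\sigma$. Thus $i^*$ is determined by $\sigma$.

\item \emph{Certify.} Draw $x',y'\sim\sigma$. Reveal the transcripts and outputs of a run on $(u,y')$ and a run on $(x',u)$.
\end{itemize}

The process consists of $k^{r-1}$ blocks. A block begins by choosing $t$ uniformly from $\{0,\dots,k-1\}$. It cleans, and then repeats ``probe, clean'' $t$ times. The number $t$ and all these outcomes form the first \emph{label} of the block. The block then certifies, and the outcome is its second label.

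Choose a block uniformly at random. Let $\alpha$, $\sigma$ and $\sigma^+$ be the posteriors before the block, after its first label and after its second label. Let $T$ be the protocol truncated to its first $r-1$ messages. Applying Lemma~\ref{lem:elim} to $T$ and the $2k^{r-1}$ labels gives
\begin{equation}\label{eq:blocks}
\E\,\Delta_T(\alpha,\sigma)+\E\,\Delta_T(\sigma,\sigma^+)\le8\theta.
\end{equation}

Call the chosen block, together with the labels that determine $\sigma$, the \emph{history}. Given the history, draw independent $x,y\sim\sigma$ and define the following.
\begin{itemize}
\item $\Pi$ is the transcript of a run on $(x,y)$, and $O$ is its output. The transcript without its last message is $\tau$.
\item $O'$ is the output of a second, independent run on $(x,y)$, and $D'=(O',x_{O'})$. We put $D'=\bot$ if $O'=\bot$.
\item $Y=(D,x_{i^*})$ is the outcome of an independent probe applied to $x$ in place of $u$.
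\end{itemize}
Below, distances and $\dep$ are computed given the history, and $\E$ averages over it. Probabilities in the statements of the claims also average over the history.

\begin{claim}\label{cl:distinct}
$\Pr[x\ne y]\ge1/2$.
\end{claim}

\begin{proof}
We bound the information that the labels carry about $u$ by the chain rule. Each bit revealed in cleaning has conditional entropy at most $h(\gamma)<1/80$, where $h$ is binary entropy. There are at most $n$ such bits, since each makes a new coordinate constant. A probe contributes at most $\log(2n+1)+1$. A certification contributes at most $2(rs+\log(n+1))$, because its coins are independent of $u$. Since $rs\le k$, the probes and the certification of one block contribute at most $10k\log n$. The total is at most
\[
n/80+10k^r\log n\le n/40.
\]
Now $x$ has the same joint law with the history as $u$ does, and $y$ is a guess for $x$ made from the history alone. By Fano's inequality,
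\[
\log|\C|-n/40\le1+\Pr[x\ne y]\log|\C|.
\]
The claim follows from $\log|\C|\ge n/10$.
\end{proof}

\begin{claim}\label{cl:probe}
$\E\dep(\Pi;Y)\le25\theta$.
\end{claim}

\begin{proof}
Fix the block and everything revealed before it, so that $u\sim\alpha$. Let $\Pi^\circ$ be the transcript of a fresh run on $(u,y^\circ)$, with $y^\circ\sim\alpha$ independent of $u$. Imagine continuing the first part of the block for $k$ probes. Let $F_t$ be the outcomes through the cleaning that follows the $t$-th probe, and let $Y_{t+1}$ be the next probe. Then
\[
\sum_{t=0}^{k-1}I(\Pi^\circ;Y_{t+1}\mid F_t)\le I(\Pi^\circ;F_k)\le rs.
\]
The block chooses $t$ uniformly, so \eqref{eq:pinsker} gives $\E\dep(\Pi^\circ;Y_{t+1}\mid F_t)\le\sqrt{rs/k}\le\theta$.

Given $F_t$, the pair $(\Pi^\circ,Y_{t+1})$ is generated just as $(\Pi,Y)$ is, except that Bob's input comes from $\alpha$ instead of $\sigma$. In both experiments, the law of Alice's input $x$ given $\tau$ is proportional to $\sigma(x)a_\tau(x)$. In both, the last message and the probe are produced from $(x,\tau)$ by the same rule. The two joint laws are therefore within
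\[
\|T(\sigma,\alpha)-T(\sigma,\sigma)\|\le\Delta_T(\alpha,\sigma),
\]
by Lemma~\ref{lem:cut}. Hence $\E\dep(\Pi;Y)\le\theta+3\,\E\Delta_T(\alpha,\sigma)\le25\theta$, by \eqref{eq:blocks}.
\end{proof}

\begin{claim}\label{cl:second}
$\E\|\law(\Pi,D')-\law(\Pi,D)\|\le8\theta$.
\end{claim}

\begin{proof}
Fix the history. Let $\Pi'$ be the transcript of the second run on $(x,y)$, with its output appended. Let $\Pi''$ be the same record for the run on $(x,y')$ inside the probe. Since the output can be viewed as one more message, the probability of such a record $\pi$ also factors as $a_\pi(x)b_\pi(y)$. Define functions of the pair $(\tau,\pi)$ by
\[
a=\E_\sigma[a_\tau a_\pi],\quad a_0=\E_\sigma[a_\tau]\,\E_\sigma[a_\pi],\quad
b=\E_\sigma[b_\tau b_\pi],\quad b_0=\E_\sigma[b_\tau]\,\E_\sigma[b_\pi].
\]
The products $ab$, $ab_0$, $a_0b$ and $a_0b_0$ are the laws of $(\tau,\pi)$ when the two runs share, respectively, both inputs, only Alice's, only Bob's, and neither. In particular, $(\tau,\Pi')$ has law $ab$ and $(\tau,\Pi'')$ has law $ab_0$.

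Write $\sigma|\Pi''$ for the law of $x$ given $\Pi''$. The pair $(x,\Pi'')$ is distributed as $u$ together with the first run of a certification. Thus $\sigma|\Pi''$ is a conditional average of $\sigma^+$, and convexity gives
\[
\|ab_0-a_0b_0\|=\E_{\Pi''}\|T(\sigma|\Pi'',\sigma)-T(\sigma,\sigma)\|\le\E_{\sigma^+}\|T(\sigma^+,\sigma)-T(\sigma,\sigma)\|.
\]
The second run of the certification similarly gives
\[
\|a_0b-a_0b_0\|\le\E_{\sigma^+}\|T(\sigma,\sigma^+)-T(\sigma,\sigma)\|.
\]
By Lemma~\ref{lem:cut}, $\|ab-ab_0\|\le\E_{\sigma^+}\Delta_T(\sigma,\sigma^+)$.

In both experiments, the law of $x$ given $(\tau,\pi)$ is proportional to $\sigma(x)a_\tau(x)a_\pi(x)$. So the same bound holds for the distance between $(x,\tau,\Pi')$ and $(x,\tau,\Pi'')$. Alice sends the last message, so $(\Pi,D')$ is a function of the first triple, and $(\Pi,D)$ is the same function of the second. Now average and use \eqref{eq:blocks}.
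\end{proof}

Say that a pair $(i,c)$ is \emph{exposed} if coordinate $i$ is balanced under $\sigma$ and
\[
\Pr[x_i=c\mid\Pi,\text{history}]\ge1-\gamma/2.
\]
The symbol $\bot$ is never exposed.

\begin{claim}\label{cl:exposed}
$\kappa/5\le\Pr[D'\text{ is exposed}]\le10^5\theta$.
\end{claim}

\begin{proof}
For the upper bound, fix the history and a pair $(i,c)$ with $i$ balanced. Exposure raises the probability of $x_i=c$ by at least $\gamma/2$. By Markov's inequality and the choice of $i^*$,
\[
\Pr[(i,c)\text{ is exposed}]\le\frac2\gamma\dep(\Pi;x_i)\le\frac2\gamma\dep(\Pi;x_{i^*})\le\frac2\gamma\dep(\Pi;Y).
\]
The same bound holds for a random pair independent of $\Pi$. Replacing $D$ by such a copy of itself costs at most $\dep(\Pi;D)\le\dep(\Pi;Y)$. Claims~\ref{cl:probe} and~\ref{cl:second} now give
\[
\Pr[D'\text{ is exposed}]\le(1+2/\gamma)\cdot25\theta+8\theta\le10^5\theta.
\]

For the lower bound, call the first run \emph{bad} if $O$ is a balanced coordinate and $(O,1-y_O)$ is not exposed. This event is determined by the history, $\Pi$ and $y$. Moreover, $x$ is independent of $y$ given the history and $\Pi$. So, conditioned on a bad run, $x_O=y_O$ with probability at least $\gamma/2$. By (b), a run is bad with probability at most $(2/\gamma)10^{-5}\kappa=\kappa/50$.

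By (a) and Claim~\ref{cl:distinct}, with probability at least $\kappa/4$ we have $O=O'=i$ for an index with $x_i\neq y_i$. That coordinate is not constant under $\sigma$, so it is balanced. Also $D'=(O,1-y_O)$. Hence $D'$ is exposed unless the first run is bad, and $\kappa/4-\kappa/50\ge\kappa/5$.
\end{proof}

Claim~\ref{cl:exposed} gives $\theta=\Omega(\kappa)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Reduce the error to $10^{-6}$. Then (a) and (b) hold with $\kappa=1/2$ and $\C=\{0,1\}^n$.
\end{proof}

\section{Multi-pass lower bounds for finding a support element}

By the Gilbert--Varshamov bound, there is a set $\C\subseteq\{0,1\}^n$ of size at least $2^{n/10}$ whose members are at pairwise distance at least $n/4$. Given distinct $x,y\in\C$, consider the stream that increments the coordinates where $x_i=1$ and then decrements those where $y_i=1$. Its final vector is $x-y$, so it has the form required in Theorem~\ref{thm:main}.

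Alice and Bob can run a $p$-pass algorithm on this stream by passing its memory back and forth. If the memory has $s$ bits, this is a $(2p-1,s)$-protocol.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reduce the error to $10^{-6}$ and apply Theorem~\ref{thm:general} with $r=2p-1$ and $\kappa=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $H\le\log(n+1)$ be the largest output entropy on the streams above. By Jensen's inequality, two runs agree with probability at least $2^{-H}$. They therefore agree on a correct answer with probability at least $2^{-H}-n^{-2}\ge2^{-H-1}$. Put $\kappa=2^{-H-1}$. Condition (b) holds because $n^{-2}\le10^{-5}\kappa$ for large $n$. Theorem~\ref{thm:general} gives $s=\Omega\big(2^{-2H}p^{-2}(n/\log n)^{1/(2p-1)}\big)$, and we solve for $H$.
\end{proof}

\subsection{Getting the Optimal Exponent for Vector-determined Algorithms}

The next lemma applies to every streaming algorithm, pseudo-deterministic or not.

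\begin{lemma}\label{lem:sim}
Let $p\le\log n$. For each $z\in\{-1,0,1\}^n$ there is a random stream $\mathcal S(z)$, of length $O(pn^4)$ and with final vector $z$, such that the following holds. For every $p$-pass algorithm $\mathcal A$ with $s$ bits of memory, there is a $(p,O(ps))$-protocol whose output on each $(x,y)$ is within distance $1/100$ of the output of $\mathcal A$ on $\mathcal S(x-y)$.
\end{lemma}

\paragraph{Proof Overview:} The stream has many independent segments, followed by one that corrects their sum to $z$. Given what the algorithm has done so far, a typical segment is almost unaffected by this correction. One player can therefore resample such a segment and hide her input in it. The other player can then simulate everything else, which is almost a full pass.

\begin{proof}
Put $K=n^2$ and $B=[n]^n$. The stream begins with $pK$ segments, arranged in consecutive groups $G_p,G_{p-1},\dots,G_1$ of $K$ segments each. Segment $a$ adds an independent uniform vector $w_a\in B$, using a fixed sequence of unit updates. A closing segment then adds $w_0=z-\sum_{a\neq0}w_a$. The length is $O(pn^4)$. The vector $w_0$ lies in $\Omega=\{-pKn-1,\dots,0\}^n$, and $\log|\Omega|=O(n\log n)$.

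Use public coins to fix all random bits of $\mathcal A$, and to choose an independent uniform segment $a_\ell\in G_\ell$ for each $\ell$. Define the following.
\begin{itemize}
\item $H_\ell$ lists the memory states on entering and leaving segment $a_\ell$ in passes $1,\dots,\ell$.
\item $A_\ell\subseteq B$ is the set of vectors that take each of these entering states to the recorded leaving state. It is determined by $H_\ell$ and contains $w_{a_\ell}$.
\item $R_\ell$ lists the vectors of all other segments, including the closing one.
\end{itemize}

\begin{claim}\label{cl:rest}
The law of $R_\ell$ given $H_\ell$ and $w_{a_\ell}=w$ depends on $z$ and $w$ only through $z-w$. The pair $(H_\ell,R_\ell)$ determines $H_{\ell+1}$ if $\ell<p$, and determines the output if $\ell=p$.
\end{claim}

\begin{proof}
Given $w_{a_\ell}=w$, the law of $R_\ell$ depends only on $z-w$. Suppose $w\in A_\ell$, and run $\mathcal A$ while replacing each visit to segment $a_\ell$ by a jump to the recorded leaving state. The record $H_\ell$ occurs exactly when this run produces the recorded entering states. That is a condition on $R_\ell$ alone, which proves the first statement.

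The run with jumps reproduces the true execution until it reaches $a_\ell$ in pass $\ell+1$. Segment $a_{\ell+1}$ comes earlier in the stream, so $H_{\ell+1}$ is known by then. If $\ell=p$, the run reproduces the whole execution.
\end{proof}

\begin{claim}\label{cl:uniform}
The expected distance between the law of $w_{a_\ell}$ given $H_\ell$ and the uniform law on $A_\ell$ is at most $\sqrt{\log|\Omega|/K}$. The expectation is over $H_\ell$ and the public coins.
\end{claim}

\begin{proof}
Let $\mu$ be the joint law of all the segment vectors. Let $\nu$ be their law when $w_0$ is instead uniform in $\Omega$ and independent of the others. Then $\mathrm{KL}(\mu\|\nu)=\log|\Omega|$.

Let $V$ list the memory states at all segment boundaries, up to the end of $G_\ell$ in pass $\ell$. It is a function of the vectors, so the chain rule gives
\[
\E_{V\sim\mu}\,\mathrm{KL}\big(\mu(\cdot\mid V)\,\big\|\,\nu(\cdot\mid V)\big)\le\log|\Omega|.
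\]
Under $\nu(\cdot\mid V)$ the vectors are independent, and each is uniform among the vectors consistent with its own recorded states. Divergence from a product measure is at least the sum of the divergences of the marginals. Hence the expected divergence for the random segment $a_\ell\in G_\ell$ is at most $\log|\Omega|/K$. Its reference law is uniform on $A_\ell$. Apply Pinsker's inequality, and use convexity to pass from $V$ to its function $H_\ell$.
\end{proof}

We now give the protocol, with $z=x-y$. Alice's \emph{signed input} is $x$ and Bob's is $-y$. The sender of message $\ell$ will hold a sample of $H_\ell$. Alice can sample $H_1$ on her own, since it does not involve the closing segment.

Put $\delta=1/(400p)$ and $N=\lceil e^22^{2ps}/\delta^2\rceil$. For each message, the public coins supply independent uniform vectors $t_1,\dots,t_N$ from $B^+=\{-n-1,\dots,0\}^n$. Note that $|B^+|\le e^2|B|$. Message $\ell$ is handled as follows.
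\begin{enumerate}
\item The sender, with signed input $v$, finds the first $i$ for which $w=v-t_i$ lies in $A_\ell$. She sends $H_\ell$ and $i$. If there is no such $i$, the protocol aborts.
\item The receiver adds his signed input to $t_i$, obtaining $z-w$. He samples $R_\ell$ from the conditional law in Claim~\ref{cl:rest}, aborting if it is undefined. He then computes $H_{\ell+1}$, or the output if $\ell=p$.
\end{enumerate}
Each message has at most $2ps+\lceil\log N\rceil+1=O(ps)$ bits. Since $v-B\subseteq B^+$, a successful search in Step 1 makes $w$ exactly uniform on $A_\ell$.

Suppose instead that $w$ were always drawn from its true law given $H_\ell$. By induction and Claim~\ref{cl:rest}, every $H_\ell$ and the output would then have the correct law. So the error is at most the sum over $\ell$ of the distance in Claim~\ref{cl:uniform} and the probability that the search fails, both evaluated under the true law of $H_\ell$.

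For fixed coins there are at most $2^{2ps}$ possible sets $A_\ell$, and the one that occurs contains the uniform vector $w_{a_\ell}$. By a union bound, $|A_\ell|<\delta2^{-2ps}|B|$ has probability at most $\delta$. For larger $A_\ell$, the search fails with probability at most $e^{-1/\delta}\le\delta$. The total error is at most
\[
p\Big(2\delta+\sqrt{\log|\Omega|/K}\Big)=\frac1{200}+o(1)\le\frac1{100}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
The bound is trivial if $p>\log n$. Otherwise, let $g(z)$ be the canonical output for final vector $z$. For $x\ne y$, the protocol of Lemma~\ref{lem:sim} returns $g(x-y)$ with probability at least $2/3-1/100$. After amplification it is pseudo-deterministic, with $p$ messages of $O(ps)$ bits. Theorem~\ref{thm:comm} gives $ps=\Omega\big(p^{-2}(n/\log n)^{1/p}\big)$.
\end{proof}

\section{Pseudo-deterministic Upper Bounds}

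For completeness, we record the standard algorithm against which the lower bounds are measured.

\begin{theorem}\label{thm:upper}
For $p\le\log n$, the first nonzero entry can be found with probability $1-1/n$ in $p$ passes and $O(n^{1/p}\log n)$ bits. Likewise, \FD\ has a pseudo-deterministic $(p,O(n^{1/p}\log n))$-protocol.
\end{theorem}

\begin{proof}
Choose a prime $q=\mathrm{poly}(n)$ larger than $n^3$ and the stream length, and a uniform $\xi\in\mathbb F_q$. The fingerprint of an interval $J$ is $\sum_{i\in J}z_i\xi^i\bmod q$. It is zero if $z$ vanishes on $J$. Otherwise it is nonzero except with probability $n/q$.

Start with the interval $[n]$. In each pass, split the current interval into $\lceil n^{1/p}\rceil$ nearly equal parts, compute their fingerprints, and keep the first part with a nonzero fingerprint. After $p$ passes one coordinate remains. The search can fail only if one of the $p$ intervals leading to the first nonzero entry has fingerprint zero. These intervals depend only on $z$, so the failure probability is at most $pn/q\le1/n$.

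In the protocol, the sender names the current interval and sends her fingerprints of its parts. The receiver selects the first part on which his own fingerprint differs, and becomes the next sender.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:passes}]
For sufficiency, take $p=\lceil\log n/\log\log n\rceil$ in Theorem~\ref{thm:upper}. For necessity, suppose $p\le\log n$ and the memory is $\log^{O(1)}n$. Theorem~\ref{thm:main} gives $(n/\log n)^{1/(2p-1)}\le\log^{O(1)}n$, so $p=\Omega(\log n/\log\log n)$.
\end{proof}

\end{document}
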